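\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
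\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BGGF}{\mathrm{BGGF}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Bernstein--Gelfand--Gelfand--Fontaine complexes in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang's classicality theorem for Hilbert modular forms depends on the fact that
a certain complex of differential operators at infinite level has classical
cohomology. He asks whether the same holds for other Shimura varieties. We show
that it fails for every projective Shimura variety of Hodge type without factors
of type $A_1$, for every weight and every prime. The cohomology contains every
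overconvergent eigensystem that survives a theta operator, and its Hecke support
is uncountable.

The classicality argument uses only the kernel of the first differential. We
show that this kernel is still controlled by the de Rham complex, up to a
non-zero ideal of differential operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pan's method \cite{PanII} proves that de Rham eigenclasses in completed
cohomology are classical. It identifies the Fontaine operator with a product
$d\circ\bar d$ of two differential operators, and shows that the resulting
complex has classical cohomology. It has been carried out for modular curves in
\cite{PanII}, for Shimura curves in \cite{QS}, and for Hilbert modular varieties
in \cite{J2,J3}. All these groups are of type $A_1$.

A plan for arbitrary Shimura varieties is set out in \cite[\S1.2]{J2}. Its last
step is the question whether the \emph{Bernstein--Gelfand--Gelfand--Fontaine
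complex}, which generalizes Pan's complex, has classical cohomology. We answer
this question negatively, and then describe the part of the step that survives.

Let $(G,X)$ be a Shimura datum of Hodge type whose Shimura varieties are
projective of dimension $d\ge1$. Let $r$ be the number of irreducible factors of
the Hermitian symmetric domain. Fix a prime $p$ and a sufficiently small tame
level $K^p$. Let $S$ be a finite set of places, containing $p$ and $\infty$,
outside which $K^p$ is hyperspecial. Let $\TT^S$ be the abstract spherical Hecke
algebra over $\ZZ_p$. Let $\TT^{\der}\subset\TT^S$ be the subalgebra of
functions supported on $G^{\der}(\bA^S)K^S$.

Let $\pi:\cX\to\Fl$ be the Hodge--Tate period map on the infinite-level Shimura
variety. Let $\cA=\cO^{\la,0}_{K^p}$ be the sheaf of locally analytic functions
on $\cX$ that are killed by the horizontal action. For vector bundles $\cV$ at
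finite level and $\cW$ on $\Fl$, put $\cA(\cV,\cW):=\cV\otimes\cA\otimes\cW$.

An irreducible algebraic representation of $G$ has two dual BGG complexes:
$(\cV_w,d)$ on the Shimura variety and $(\cW_w,\bar d)$ on $\Fl$. Both are
indexed by Kostant representatives $w$, and we write $e$ for the identity. They
give two complexes of sheaves on $\cX$,
\[
\BGGF^k=\bigoplus_{\ell(w)=k}\cA(\cV_w,\cW_w),\qquad
\dR^k=\bigoplus_{\ell(w)=k}\cA(\cV_w,\cW_e).
\]
Their differentials are built from $d\boxtimes\bar d$ and $d\boxtimes1$
respectively (Definition~\ref{dfn:BGGF}).

Let $s=s_1\cdots s_r$ be the product of the representatives of length one. Let
$\vartheta:\cV_e\to\cV_s$ be the corresponding composite of BGG differentials.
For a modular curve this operator is $\theta^{k-1}:\omega^{2-k}\to\omega^k$.

As in \cite[\S7]{J3}, a $\TT^S$-module is \emph{classical} if every prime ideal
in its support comes from a classical eigenform. We may allow cohomological
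eigenforms of any weight, on any inner form of $G$. All we use is that there are
only countably many such eigensystems.

\begin{thm}[Theorems~\ref{thm:eigen} and \ref{thm:free}]\label{intro:negative}
Assume that $G^{\mathrm{ad}}$ has no simple factor of type $A_1$.

(1) Let $U\subset\Fl$ be an analytic open subset. Let
$f\in\Gamma(\pi^{-1}U,\cA(\cV_e,\cO))$ be a $\TT^S$-eigenvector with
$\vartheta f\ne0$. Then the eigensystem of $f$ lies in the support of
$H^{d+r}(\cX,\BGGF)$.

(2) Some class in $H^{d+r}(\cX,\BGGF)$ has zero annihilator in $\TT^{\der}$. The
support of this group contains uncountably many maximal ideals of $\TT^S[1/p]$.
In particular, the cohomology of $\BGGF$ is not classical.
\end{thm}

There is no condition on the weight or on $G_{\QQ_p}$. Part (1) applies to
overconvergent forms of any slope, defined near any fibre of $\pi$.

The proof of classicality in \cite[\S7]{J3} uses the complex $\BGGF$ only to
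show that its first differential is injective on $H^d$ at a non-classical
eigensystem. The next theorem is a substitute for this. It holds with or without
factors of type $A_1$.

\begin{thm}[Theorem~\ref{thm:kernel}]\label{intro:kernel}
There is a non-zero $G$-stable left ideal $J\subset\Diff(\cW_e,\cW_e)$ of global
differential operators on $\Fl$ such that
\[
J\cdot\ker\bigl(H^d(\cX,\BGGF^0)\to H^d(\cX,\BGGF^1)\bigr)\subset
\operatorname{im}\bigl(H^d(\cX,\dR)\to H^d(\cX,\BGGF^0)\bigr).
\]
\end{thm}

Only the full de Rham complex appears here. The partial de Rham complexes of
\cite{J2} play no role.

\begin{rmk}
The goal behind the question is a classicality theorem in higher rank. We do not
prove such a theorem, and we obtain no new case of the Fontaine--Mazur
conjecture. Theorem~\ref{intro:negative} shows that the proposed route has to be
changed. Remark~\ref{rmk:missing} lists what is still needed to use
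Theorem~\ref{intro:kernel} in its place.
\end{rmk}

\begin{eg}
For a compact Picard surface and the trivial representation, the complex is
\[
\cA\xrightarrow{\,d\boxtimes\bar d\,}\cA(\Omega^1,\Omega^1)
\xrightarrow{\,d\boxtimes\bar d\,}\cA(\Omega^2,\Omega^2).
\]
The image of $d\boxtimes1$ on $\cA(\cO,\Omega^1)$ consists of cocycles. The map
$1\boxtimes\bar d$ to $\cA(\Omega^1,\Omega^2)$ kills coboundaries. So
\[
d\boxtimes\bar d:H^2(\cX,\cA(\cO,\Omega^1))\to H^2(\cX,\cA(\Omega^1,\Omega^2))
\]
factors through $H^3(\cX,\BGGF)$. On $\mathbb{P}^1$ there is no $\Omega^2$,
which is why this does not happen in type $A_1$.
\end{eg}

The main work is to show that this map has large image on \emph{global}
cohomology. We compose it with differential operators on $\Fl$ to reach a very
negative line bundle $\cM$. A local solvability theorem then removes the
operator in the flag direction. Finally, a Kodaira-type vanishing theorem shows
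that overconvergent forms give non-zero classes in $H^d(\cX,\cA(\cV,\cM))$.

The vanishing theorem is due to Bhatt, in the form given by Lan and Pan
\cite{LP}. The idea of using representation theory to remove its negative twist
comes from \cite{LP} and \cite{PanH}. The Taylor expansions in
\S\ref{subsec:local} follow Berger--Colmez \cite{BC} and Pan \cite{PanI}.
Lemma~\ref{lem:symbols} is a variant of standard arguments with the moment map;
compare \cite{BB}.

\subsection{Organization of the paper}
In \S\ref{sec:lemmas} we study differential operators on flag varieties. In
\S\ref{sec:la} we recall the facts that we quote, and prove local solvability,
divisibility and vanishing for $\cA$. The two theorems are proved in
\S\ref{sec:BGGF}.

\subsection{Convention}
We work over $C=\mathbb{C}_p$ and fix an isomorphism
$\mathbb{C}\cong\bar\QQ_p$. Galois actions are not used, so Tate twists are
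omitted. We write $\Fl$ both for the flag variety and for its analytification;
$\Diff$ always refers to global algebraic differential operators. Cohomology on
$\cX$ is taken in the analytic topology, and cohomology groups are regarded as
abstract modules. From now on we omit $\cX$ from the notation for cohomology.

\section{Some technical lemmas}\label{sec:lemmas}

Let $\Fl$ be the flag variety of $G_C$ attached to a minuscule cocharacter. It
has dimension $d$. Put $\fg=\operatorname{Lie}G_C$.

\subsection{Differential operators on flag varieties}

\begin{lem}\label{lem:symbols}
Let $\cE,\cE'$ be equivariant vector bundles on $\Fl$. There is a dense open
subset $\Omega\subset T^*\Fl$ with the following property. For $\xi\in\Omega$
lying over $x\in\Fl$, the values at $\xi$ of the principal symbols of elements
of $\Diff(\cE,\cE')$ span $\Hom(\cE_x,\cE'_x)$.
\end{lem}

\begin{proof}
The moment map $q:T^*\Fl\to\fg^*$ is proper. By Richardson's theorem \cite{Ri},
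its image $Y$ has dimension $2d$. Hence $q$ is finite over a dense open subset
of $Y$.

Let $F_k$ be the sheaf of operators $\cE\to\cE'$ of order at most $k$, with
$F_{-1}=0$. Let $\mathcal H$ be the pull-back of $\cE^\vee\otimes\cE'$ to
$T^*\Fl$. Then
\[
E^i:=H^i(T^*\Fl,\mathcal H)=\bigoplus_kH^i(\Fl,F_k/F_{k-1})
\]
is a finitely generated graded $\Sym\fg$-module. The support of $E^1$ has
dimension less than $2d$.

The symbols of global operators span a graded submodule $\Sigma\subset E^0$,
because $\fg$ acts on $\cE'$ by first-order operators with scalar symbols. Put
$Q=E^0/\Sigma$. The exact sequence
\[
0\to Q_k\to H^1(\Fl,F_{k-1})\to H^1(\Fl,F_k)\to E^1_k
\]
gives $\dim Q_k\le h^1(F_{k-1})-h^1(F_k)+\dim E^1_k$. Summing over $k$, we get
\[
\sum_{j\le k}\dim Q_j\le\sum_{j\le k}\dim E^1_j=O(k^{2d-1}).
\]
So the support of $Q$ also has dimension less than $2d$.

Choose a non-empty principal open subset $Y_h\subset Y$ over which $q$ is finite
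and $Q$ vanishes. Then $\Omega=q^{-1}(Y_h)$ is affine, and
$\Sigma[1/h]=\Gamma(\Omega,\mathcal H)$. This proves the lemma.
\end{proof}

\begin{cor}\label{cor:sandwich}
Let $\eta\in\Diff(\cE,\cE')$ be non-zero, and let $\cM$ be an equivariant line
bundle. There are $a\in\Diff(\cM,\cE)$ and $b\in\Diff(\cE',\cM)$ with
$b\eta a\ne0$ and $ab\eta\ne0$.
\end{cor}

\begin{proof}
Choose a point $\xi$ at which the principal symbol of $\eta$ is non-zero, and at
which Lemma~\ref{lem:symbols} applies to both $(\cM,\cE)$ and $(\cE',\cM)$. We
can then choose $a$ and $b$ so that the product of the three symbols is non-zero
at $\xi$. Thus $b\eta a\ne0$. Its symbol is scalar, so its square
$b\eta\,(ab\eta)\,a$ is also non-zero. Hence $ab\eta\neq0$.
\end{proof}

A \emph{big cell} $\Fl^\circ$ is the open orbit of the unipotent radical
$\bar N$ of a parabolic subgroup of the opposite type. The big cells cover
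$\Fl$. Since the cocharacter is minuscule, $\bar N$ is a vector group. So
$\Fl^\circ$ has coordinates $z_1,\dots,z_d$ in which a basis of
$\bar\fn=\operatorname{Lie}\bar N$ acts by the derivations
$\partial_i=\partial/\partial z_i$. On $\Fl^\circ$ we always trivialize
equivariant bundles by $\bar N$-invariant frames.

\begin{lem}\label{lem:constant}
Let $\cM$ be an equivariant line bundle, and let $I\subset\Diff(\cM,\cM)$ be a
non-zero finite-dimensional $G$-stable subspace. On each big cell, some element
of $I$ restricts to a non-zero element of $C[\partial_1,\dots,\partial_d]$.
\end{lem}

\begin{proof}
The unipotent group $\bar N$ fixes a non-zero element of $I$. Its restriction to
$\Fl^\circ$ is non-zero and invariant under translation.
\end{proof}

\subsection{Equations with constant coefficients}

After scaling and a linear change of variables, a non-zero polynomial $P$ of
degree $n$ in $k$ variables takes the form
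\begin{equation}\label{eq:normal}
P(\xi)=\xi_1^n-\sum_{|\beta|\le n,\ \beta_1<n}q_\beta\xi^\beta.
\end{equation}
Put $R_P=\max(1,\max_\beta|q_\beta|)$.

\begin{lem}\label{lem:formal}
Let $P$ be as in \eqref{eq:normal}, let $E$ be a $C$-Banach space, and let
$\rho\ge1$. Let $c_\alpha\in E$, for $\alpha\in\NN^k$, satisfy
$\|c_\alpha\|\le\rho^{|\alpha|}$. There are $b_\alpha\in E$ with
$\|b_\alpha\|\le(R_P\rho)^{|\alpha|}$ such that, as formal power series,
\[
P(\partial_y)\sum_\alpha b_\alpha\frac{y^\alpha}{\alpha!}
=\sum_\alpha c_\alpha\frac{y^\alpha}{\alpha!}.
\]
\end{lem}

\begin{proof}
Put $b_\alpha=0$ for $\alpha_1<n$, and
\[
b_{\alpha+(n,0,\dots,0)}=c_\alpha+\sum_\beta q_\beta b_{\alpha+\beta}.
\]
This is a recursion on the first index, and it expresses the required equation.
Induction on that index gives
$\|b_\alpha\|\le R_P^{\alpha_1}\rho^{|\alpha|}$.
\end{proof}

\section{Locally analytic Shimura varieties}\label{sec:la}

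\subsection{Set-up}\label{subsec:setup}

\begin{notation}
Let $K=K^pK_p$ be a sufficiently small neat level. Let $\cX_K$ be the adic
Shimura variety over $C$, and let $\cX\sim\varprojlim_{K_p'}\cX_{K^pK_p'}$.

Let $M$ be the Levi subgroup of $G_C$ attached to the Hodge cocharacter. On
$\Fl$, let $\fn^0\subset\fp^0\subset\fg^0=\cO_{\Fl}\otimes\fg$ be the bundles of
nilradicals and of parabolic subalgebras. Put $\fm^0=\fp^0/\fn^0$.

Let $\cO^{\la}\subset\cO_{\cX}$ be the sheaf of $G(\QQ_p)$-locally analytic
sections. We suppress the inverse image functors to $\cX$.
\end{notation}

We use the following known results.

\begin{enumerate}
\item[(A)] (\cite[Theorem IV.1.1]{Sc}, \cite[Theorem 2.1.3]{CS}.) The space
$\cX$ is perfectoid. The map $\pi:\cX\to\Fl$ is $G(\QQ_p)$-equivariant, and is
invariant under Hecke correspondences away from $p$.

The space $\Fl$ has a finite open cover whose members have the same inverse
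images in $\cX$ as certain affinoid opens of $\cX_K$. The space $\cX$ has a
basis of affinoid perfectoid opens that come from finite level, and on which the
functions from finite level are dense.

A representation of $M$ defines an equivariant bundle on $\Fl$ and an
automorphic bundle on $\cX_K$. Their pull-backs to $\cX$ are equivariantly
isomorphic. The Hodge line bundle $\omega$, which is ample on $\cX_K$,
corresponds in this way to an ample line bundle $\cL$ on $\Fl$.

\item[(B)] (\cite{RC}; see also \cite[\S1.4]{J1}.) The bundle $\fn^0$ acts
trivially on $\cO^{\la}$. The subsheaf $\cA\subset\cO^{\la}$ killed by $\fm^0$
contains $\cO_{\cX_K}$ and $\cO_{\Fl}$. It is a module over $\mathcal D_{\Fl}$,
through the action of $\fg^0/\fp^0=T_{\Fl}$.

\item[(C)] (\cite[\S1.4]{J1}, \cite[\S6.1]{J3}.) Let $\delta:\cV\to\cV'$ be a
differential operator on $\cX_K$, and let $\delta':\cW\to\cW'$ be one on $\Fl$.
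They extend to a map
\[
\delta\boxtimes\delta':\cA(\cV,\cW)\to\cA(\cV',\cW').
\]
This construction is bilinear and compatible with composition. It is
Hecke-equivariant when $\delta$ is. The operators $1\boxtimes\delta'$ are those
given by (B). In particular, $\delta\boxtimes1$ commutes with
$1\boxtimes\delta'$. We often denote these two maps by $\delta$ and $\delta'$.

\item[(D)] (Bhatt; \cite[\S1.2 and \S2.1]{LP}, together with the comparison of
pro-\'etale and analytic cohomology in \cite{RC}.) We have
$H^i(\cO^{\la}\otimes\omega^{-n})=0$ for $i<d$ and $n\ge1$.

\item[(E)] (\cite{Sd}; compare the proof of \cite[Corollary IV.2.2]{Sc}.) The
spectral space $|\cX|$ has Krull dimension at most $d$. So $H^i(\mathcal F)=0$
for $i>d$ and every abelian sheaf $\mathcal F$. In particular $H^d$ is right
exact.
\end{enumerate}

The isomorphisms of bundles in (A) are equivariant, so they are defined over
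$\cO^{\la}$.

Hecke correspondences are finite \'etale and lie over $\Fl$. Hence, for an
automorphic bundle $\cV$ and an open subset $U\subset\Fl$, the algebra $\TT^S$
acts on the cohomology of $\cA(\cV,\cW)$ over $\pi^{-1}U$. This action commutes
with restriction and with differential operators in the variable $\cW$.

\subsection{Local solvability}\label{subsec:local}

Put $N=d+\dim M$. The coordinates in the next lemma are an explicit form of the
local structure described in \cite{RC} and \cite{J1}.

\begin{lem}\label{lem:coordinates}
Let $\Fl^\circ$ be a big cell. Locally on $\pi^{-1}\Fl^\circ$, the functions
$z_1,\dots,z_d$ extend to a family $z_1,\dots,z_N\in\cO^{\la}$, and there is a
basis $\partial_{d+1},\dots,\partial_N$ of $\cO^{\la}\otimes\fm^0$, such that
$\partial_iz_j=\delta_{ij}$ for all $1\le i,j\le N$. The derivations
$\partial_1,\dots,\partial_N$ commute.
\end{lem}

\begin{proof}
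Take a faithful representation of $M$. Express an $\bar N$-invariant frame of
the associated bundle on $\Fl^\circ$ in a local frame of the associated bundle
on $\cX_K$. This gives an invertible matrix $g$ over $\cO^{\la}$.

The second frame is killed by $\fg$. So $\bar\fn$ kills $g$. A section $Y$ of
$\fm^0$ acts by $Yg=\sigma(Y)g$, where $\sigma(Y)$ is the matrix of $Y$ in the
first frame.

The map $\sigma$ is injective on each fibre. So at each point, $\dim M$ of the
linear forms $Y\mapsto Yg_{ab}$ form a basis of the dual of $\fm^0$. They remain
a basis over $\cO^{\la}$ in a neighbourhood of the point. Let
$z_{d+1},\dots,z_N$ be the corresponding entries of $g$, and let
$\partial_{d+1},\dots,\partial_N$ be the dual basis. Since $\fm^0$ kills
$\cO_{\Fl}$, we get $\partial_iz_j=\delta_{ij}$.

The $\partial_i$ form a basis of the Lie algebroid
$\cO^{\la}\otimes\fg^0/\fn^0$. Their commutators belong to this algebroid and
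kill every $z_j$. So the commutators vanish.
\end{proof}

\begin{prop}\label{prop:solve}
Let $U\subset\cX$ be a member of the basis in (A) on which these coordinates
exist. For $1\le k\le N$, every non-zero $P\in C[\partial_1,\dots,\partial_k]$
acts surjectively on
\[
\{f\in\cO^{\la}(U):\partial_if=0\text{ for all }i>k\}.
\]
\end{prop}

\begin{proof}
After a linear change of $z_1,\dots,z_k$, we may assume that $P$ has the form
\eqref{eq:normal}.

Put $B=\cO_{\cX}(U)$. Let $G_m$ be the $p^m$-th power of a small uniform
subgroup stabilizing $U$. Let $(B_m,\|\cdot\|_m)$ be the Banach algebra of
$G_m$-analytic vectors in $B$. Elements of $\fg$ act boundedly on $B_m$. For
$b\in B_m$, the norms $\|b\|_{m'}$ decrease with $m'\ge m$, and they equal
$\|b\|$ for large $m'$ (\cite[\S2]{BC}).

Let $f$ be killed by $\partial_i$ for all $i>k$. Choose $m_0$ such that
$B_{m_0}$ contains $f$, the $z_i$, and the coefficients expressing the
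$\partial_i$ in terms of $\fg$. We may assume $\|f\|_{m_0}\le1$. Let $\rho\ge1$
bound the operator norms of the $\partial_i$ on $B_{m_0}$. Choose $\epsilon>0$
with
\[
\epsilon\,R_P\,\rho\,p^{1/(p-1)}<1.
\]
By density, there are functions $z_i'$ from finite level such that
$y_i=z_i-z_i'$ has norm at most $\epsilon$. Choose $m\ge m_0$ such that
$y_i\in B_m$ and $\|y_i\|_m\le\epsilon$. We have $\partial_iy_j=\delta_{ij}$.

For $\alpha\in\NN^k$ put
\[
c_\alpha=\sum_{\beta\in\NN^k}\frac{(-y)^\beta}{\beta!}\,\partial^{\alpha+\beta}f.
\]
Since $|1/\beta!|\le p^{|\beta|/(p-1)}$, this series converges in $B_m$, and
$\|c_\alpha\|_m\le\rho^{|\alpha|}$. Differentiating term by term shows that all
of $\partial_1,\dots,\partial_N$ kill $c_\alpha$. The binomial theorem gives
$f=\sum_\alpha c_\alpha y^\alpha/\alpha!$.

Apply Lemma~\ref{lem:formal} to the closed subspace of $B_m$ killed by all the
$\partial_i$. By the choice of $\epsilon$, the series
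$h=\sum_\alpha b_\alpha y^\alpha/\alpha!$ converges in $B_m$. It satisfies
$Ph=f$, and $\partial_ih=0$ for $i>k$.
\end{proof}

\begin{cor}[Divisibility]\label{cor:divisible}
Let $\cM$ and $I$ be as in Lemma~\ref{lem:constant}. For every vector bundle
$\cV$ on $\cX_K$,
\[
I\cdot H^d(\cA(\cV,\cM))=H^d(\cA(\cV,\cM)).
\]
\end{cor}

\begin{proof}
Locally, $\cA$ is the common kernel of the $\partial_i$ with $i>d$. By
Lemma~\ref{lem:constant} and the case $k=d$ of Proposition~\ref{prop:solve}, the
map of sheaves $I\otimes_C\cA(\cV,\cM)\to\cA(\cV,\cM)$ is surjective. Now apply
(E).
\end{proof}

\subsection{Vanishing for negative twists}

\begin{prop}\label{prop:vanishing}
Let $\cV$ be a vector bundle on $\cX_K$. For all sufficiently large $n$ and all
$i\ne d$, we have $H^i(\cA(\cV,\cL^{-n}))=0$.
\end{prop}

\begin{proof}
By (E) we may assume $i<d$.

Let $\cV'$ be any vector bundle on $\cX_K$. Since $\omega$ is ample, the dual of
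$\cV'$ has a left resolution by finite sums of powers of $\omega$. Dualizing
gives a locally split exact sequence of vector bundles
\[
0\to\cV'\to\mathcal R^0\to\cdots\to\mathcal R^{d-1}\to\mathcal Q\to0,
\]
in which each $\mathcal R^j$ is such a sum. Hence (D) gives
\begin{equation}\label{eq:vanishing}
H^i(\cO^{\la}\otimes\cV'\otimes\omega^{-n})=0\qquad(i<d,\ n\gg0).
\end{equation}

Next consider the Chevalley--Eilenberg complex
$\cO^{\la}\otimes\wedge^\bullet(\fm^0)^\vee$. In the basis of
Lemma~\ref{lem:coordinates}, it is the Koszul complex of
$\partial_{d+1},\dots,\partial_N$. By Proposition~\ref{prop:solve}, each
$\partial_k$ is surjective on the common kernel of the later ones. So this
complex is a resolution of $\cA$.

Its differentials are linear over $\cO_{\cX_K}$ and over $\cO_{\Fl}$. We may
therefore tensor it with $\cV$ and $\cL^{-n}$ to resolve $\cA(\cV,\cL^{-n})$. By
(A), every term is of the form $\cO^{\la}\otimes\cV'\otimes\omega^{-n}$, with
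$\cV'$ independent of $n$. We conclude by \eqref{eq:vanishing}.
\end{proof}

\subsection{Classes attached to overconvergent forms}

For $x\in\Fl(C)$ and an automorphic bundle $\cV$, put
\[
M_x^\dagger(\cV)=\varinjlim_{U\ni x}\Gamma(\pi^{-1}U,\cA(\cV,\cO)).
\]

\begin{prop}\label{prop:classes}
Fix $x\in\Fl(C)$ and finitely many automorphic bundles $\cV$. There are an
equivariant line bundle $\cM$ and $\TT^S$-linear maps
\[
j:M_x^\dagger(\cV)\to H^d(\cA(\cV,\cM))
\]
that commute with differential operators between the given bundles. If $j(f)=0$,
then $f$ vanishes at every point of $\pi^{-1}(x)$.
\end{prop}

\begin{proof}
Choose $n_0$ such that Proposition~\ref{prop:vanishing} holds for all the given
bundles and all $n\ge n_0$. Choose $d$ sections of a very ample power $\cL^m$
whose common zero locus $Z$ is finite and contains $x$. Let $\cK$ be their
Koszul complex tensored with $\cL^{-n_0}$, placed in degrees $[-d,0]$. Put
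$\cM=\cK^{-d}=\cL^{-n_0-dm}$.

Each term of $\cA(\cV,\cK)$ has cohomology only in degree $d$. So the projection
$\cK\to\cM[d]$ induces an injection
\begin{equation}\label{eq:inject}
H^0(\cA(\cV,\cK))\hookrightarrow H^d(\cA(\cV,\cM)).
\end{equation}

The complex $\cK$ is locally contractible outside $Z$. So $\cA(\cV,\cK)$ is
exact outside the closed subset $\pi^{-1}Z$. It follows that the source of
\eqref{eq:inject} equals
\[
\bigoplus_{x'\in Z}H^0(\pi^{-1}U_{x'},\cA(\cV,\cK)),
\]
for any pairwise disjoint neighbourhoods $U_{x'}$ of the points of $Z$.

Fix a generator $\sigma$ of $\cK^0$ near $x$. Given $f$, the section $f\sigma$
defines a class in the summand indexed by $x$. Let $j(f)$ be its image under
\eqref{eq:inject}. This construction uses only maps of bundles on $\Fl$. So it
commutes with Hecke operators, and with differential operators in the variable
$\cV$.

Suppose that $j(f)=0$. Then $f\sigma$ vanishes in the zeroth cohomology sheaf of
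$\cA(\cV,\cK)$. So $f$ is locally a combination of equations for $Z$, and hence
vanishes on $\pi^{-1}(x)$.
\end{proof}

\section{Cohomology of Bernstein--Gelfand--Gelfand--Fontaine complexes}
\label{sec:BGGF}

\subsection{The complexes}

Write $\Fl=\Fl_1\times\cdots\times\Fl_r$ as a product of flag varieties of
simple groups. The set of Kostant representatives, with its Bruhat order, is the
product of the corresponding sets for the factors.

The $i$-th factor has exactly one element $s_i$ of length one. It has an element
of length two if and only if $\dim\Fl_i\ge2$, that is, if and only if it is not
of type $A_1$. We write $w\to w'$ if $w<w'$ and $\ell(w')=\ell(w)+1$.

Fix an irreducible algebraic representation of $G_C$. Its dual BGG complexes
(\cite{Fa}, \cite{J1}) have differentials with components
\[
d_{w,w'}:\cV_w\to\cV_{w'},\qquad\bar d_{w,w'}:\cW_w\to\cW_{w'}\qquad(w\to w').
\]
We use the following standard properties.
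\begin{itemize}
\item The complex on $\Fl$ is $G$-equivariant. Up to a constant vector space, it
is the external tensor product of dual BGG complexes on the $\Fl_i$. All its
components $\bar d_{w,w'}$ are non-zero (\cite{Le}).
\item The complex on $\cX_K$ is Hecke-equivariant. In the formal neighbourhood
of each point, it is isomorphic to the analogous complex on the compact dual.
\end{itemize}

\begin{dfn}\label{dfn:BGGF}
A \emph{Bernstein--Gelfand--Gelfand--Fontaine complex} is a complex with terms
\[
\BGGF^k=\bigoplus_{\ell(w)=k}\cA(\cV_w,\cW_w),
\]
whose differential has components $c_{w,w'}\,d_{w,w'}\boxtimes\bar d_{w,w'}$ for
some scalars $c_{w,w'}\in C^\times$.

For a vector bundle $\cW$ on $\Fl$, let $\dR(\cW)$ be the complex with terms
$\bigoplus_{\ell(w)=k}\cA(\cV_w,\cW)$ and differential $d\boxtimes1$. Put
$\dR=\dR(\cW_e)$.
\end{dfn}

Our arguments apply to every choice of scalars that gives a complex, so signs
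and normalizations are irrelevant. For Hilbert modular varieties, these formulas
give the Koszul complex of the partial Fontaine operators used in \cite{J2,J3}.

\begin{notation}
Let $\vartheta:\cV_e\to\cV_s$ and $\bar\vartheta:\cW_e\to\cW_s$ be the
composites of the components along a chain from $e$ to $s=s_1\cdots s_r$. Up to
sign, they do not depend on the chain. Both are non-zero, being (formally)
external tensor products of non-zero operators. By homogeneity of the compact
dual, for \emph{every} $y\in\cX_K(C)$ the map $f\mapsto(\vartheta f)(y)$ is
non-zero on jets at $y$.
\end{notation}

\subsection{Failure of classicality}

In this subsection we assume that there is no factor of type $A_1$.

\begin{construction}\label{constr:maps}
Choose an element $t_i$ of length two in each factor, and put $t=t_1\cdots t_r$.
Let $\eta:\cW_s\to\cW_t$ be the composite of the $\bar d_{w,w'}$ along a chain
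from $s$ to $t$. It is non-zero and $G$-equivariant. Up to sign, it is
independent of the chain. We claim that
\begin{equation}\label{eq:zero}
d_{s,w'}\circ\vartheta=0\quad(s\to w'),\qquad
\eta\circ\bar d_{w,s}=0\quad(w\to s).
\end{equation}

Indeed, $w'$ differs from $s$ in a single factor $i$. Write $\vartheta$ with the
step in that factor last. The only element strictly between $ss_i$ and $w'$ is
$s$. So $d^2=0$ gives $d_{s,w'}\circ d_{ss_i,s}=0$. For the second identity, we
have $w=ss_i$ for some $i$. Write $\eta$ with the step in that factor first, and
argue in the same way.

By \eqref{eq:zero}, there are Hecke-equivariant maps of complexes
\[
\cA(\cV_e,\cW_s)[-r]\xrightarrow{\ \iota\ }\BGGF
\xrightarrow{\ \kappa\ }\cA(\cV_s,\cW_t)[-r].
\]
Here $\iota$ is $\vartheta\boxtimes1$, with values in the summand indexed by
$s$. The map $\kappa$ is $1\boxtimes\eta$ on that summand and zero on the
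others. Their composite is $\vartheta\boxtimes\eta$.
\end{construction}

\begin{prop}\label{prop:subquotient}
Let $\cM$ be any equivariant line bundle on $\Fl$. The image of
\[
\vartheta:H^d(\cA(\cV_e,\cM))\to H^d(\cA(\cV_s,\cM))
\]
is a $\TT^S$-subquotient of a finite direct sum of copies of $H^{d+r}(\BGGF)$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:sandwich}, there is a non-zero operator of the form
$b\eta a$ on $\cM$. Its $G$-translates have bounded order, so they span a
finite-dimensional space $I$. Since $\eta$ is equivariant, $I$ has a basis of
the form $b_1\eta a_1,\dots,b_m\eta a_m$.

By Corollary~\ref{cor:divisible}, each $v\in H^d(\cA(\cV_e,\cM))$ can be written
as $v=\sum_kb_k\eta a_kv_k$. Then
\[
\vartheta v=\sum_kb_k(\vartheta\boxtimes\eta)(a_kv_k)
=\sum_kb_k\kappa\bigl(\iota(a_kv_k)\bigr).
\]
So the image of $\vartheta$ is contained in the image of the $\TT^S$-linear map
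\[
(b_k\kappa)_k:H^{d+r}(\BGGF)^{\oplus m}\to H^d(\cA(\cV_s,\cM)).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:eigen}
Let $U\subset\Fl$ be open. Let $f\in\Gamma(\pi^{-1}U,\cA(\cV_e,\cO))$ be an
eigenvector with eigensystem $\chi:\TT^S\to C$, and suppose that
$\vartheta f\ne0$. Then $\ker\chi$ lies in the support of $H^{d+r}(\BGGF)$.
\end{thm}

\begin{proof}
The section $\vartheta f$ is nowhere zero on some non-empty quasi-compact open
subset of $\pi^{-1}U$. Such a subset comes from finite level, so it contains a
$C$-point $y$.

Apply Proposition~\ref{prop:classes} to $x=\pi(y)$ and the bundles $\cV_e$ and
$\cV_s$. The class $\vartheta j(f)=j(\vartheta f)$ is then a non-zero
$\chi$-eigenvector. We conclude by Proposition~\ref{prop:subquotient}.
\end{proof}

For the second part of Theorem~\ref{intro:negative}, we use a form that is as
far as possible from being an eigenform.

\begin{lem}\label{lem:generic}
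There are $y\in\cX(C)$ and $f\in M^\dagger_{\pi(y)}(\cV_e)$ such that
$(T\vartheta f)(y)\ne0$ for every non-zero $T\in\TT^{\der}$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a set of representatives for the countable set
$G^{\der}(\bA^S)K^S/K^S$.

[\emph{\textbf{Step 1}: A point with distinct Hecke translates}]
No $\QQ$-simple factor of $G^{\mathrm{ad}}$ is compact at infinity. So a
non-central element of $G(\QQ)$ fixes a nowhere dense closed subset of $X$.
Choose $h\in X$ outside these countably many subsets.

We claim that the points $y_g=[h,g]\in\cX_K(C)$, for $g\in\Lambda$, are
distinct. Suppose that $y_g=y_{g'}$. Then $g'\in\gamma gK$ for some central
$\gamma\in G(\QQ)$.

At the finite places in $S$, the element $\gamma$ lies in the level subgroup. At
$\ell\notin S$ it lies in $G^{\der}(\QQ_\ell)K_\ell$. The centre of $G$ is
isogenous to $G/G^{\der}$, so $\gamma$ lies in a compact central subgroup of
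$G(\QQ_\ell)$, and hence in $K_\ell$. Thus $\gamma\in K$. Since $\gamma$ is
central, $g'\in gK$, and so $g=g'$.

[\emph{\textbf{Step 2}: Evaluating Hecke operators}]
Let $y\in\cX(C)$ be the image of $[h,1]$. By (A), there are a neighbourhood $U$
of $\pi(y)$ and an affinoid open $V\subset\cX_K$ with the same inverse image in
$\cX$. Since $\pi$ is Hecke-invariant, all the $y_g$ lie in $V$.

Let $B=\Gamma(V,\cV_e)$, which is a $C$-Banach space. For $f\in B$, let $e_g(f)$
be the value of $\vartheta f$ at $y_g$, transported by $g$ to the fibre of
$\cV_s$ at $y$. Then
\begin{equation}\label{eq:hecke}
(T\vartheta f)(y)=\sum_{g\in\Lambda}T(g)\,e_g(f)\qquad(T\in\TT^{\der}).
\end{equation}
This is a finite sum, with coefficients $T(g)\in\ZZ_p$. The image $E_g$ of $e_g$
is a non-zero finite-dimensional $C$-vector space.

[\emph{\textbf{Step 3}: Choosing the form}]
Let $\Lambda'\subset\Lambda$ be finite. On an affinoid, finite jets at finitely
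many distinct points can be prescribed independently. So the continuous map
\[
(e_g)_{g\in\Lambda'}:B\to\prod_{g\in\Lambda'}E_g
\]
is surjective, and hence open.

The $\QQ_p$-linearly independent tuples form an open subset of the target,
because $\mathbb{P}^{|\Lambda'|-1}(\QQ_p)$ is compact. This subset is dense,
because each $E_g$ has infinite dimension over $\QQ_p$. Its inverse image in $B$
is therefore open and dense.

By Baire's theorem, there is $f\in B$ for which the whole family
$(e_g(f))_{g\in\Lambda}$ is linearly independent over $\QQ_p$. The lemma now
follows from \eqref{eq:hecke}.
\end{proof}

\begin{thm}\label{thm:free}
Some $v\in H^{d+r}(\BGGF)$ has zero annihilator in $\TT^{\der}$. The support of
$H^{d+r}(\BGGF)$ contains uncountably many maximal ideals of $\TT^S[1/p]$.
\end{thm}

\begin{proof}
Take $y$ and $f$ from Lemma~\ref{lem:generic}, and take $j$ from
Proposition~\ref{prop:classes} for the point $\pi(y)$. For $0\ne T\in\TT^{\der}$
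we have
\[
T\vartheta j(f)=j(T\vartheta f)\ne0.
\]

By the Satake isomorphism, $\TT^S$ embeds in the group algebra over $C$ of a
torsion-free abelian group. So $\TT^{\der}$ is a domain, and its non-scalar
elements are transcendental over $\QQ_p$. Torsion modules over a domain are
stable under finite direct sums and subquotients. So
Proposition~\ref{prop:subquotient} shows that $H^{d+r}(\BGGF)$ is not a torsion
$\TT^{\der}$-module. This gives $v$.

Let $R$ be the quotient of $\TT^S[1/p]$ by the annihilator of $v$. It has
countable dimension over $\QQ_p$. For any non-scalar $T\in\TT^{\der}$, it
contains the polynomial ring $\QQ_p[T]$.

As $a$ runs through the elements of $\ZZ_p$ for which $T-a$ is a unit in $R$,
the inverses $(T-a)^{-1}$ are linearly independent over $\QQ_p$. So there are
only countably many such $a$. For every other $a\in\ZZ_p$, choose a maximal
ideal of $R$ containing $T-a$. These ideals are distinct, and they all lie in
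the support.
\end{proof}

This completes the proof of Theorem~\ref{intro:negative}.

\subsection{The first differential}

We now allow factors of type $A_1$ again. By Proposition~\ref{prop:vanishing},
we can choose $\cM=\cL^{-n}$ so that every $\cA(\cV_w,\cM)$ has cohomology only
in degree $d$. Let $J\subset\Diff(\cW_e,\cW_e)$ be the span of the operators
\[
ab\bar\vartheta,\qquad a\in\Diff(\cM,\cW_e),\quad b\in\Diff(\cW_s,\cM).
\]
It is a $G$-stable left ideal. It is non-zero by Corollary~\ref{cor:sandwich}.

\begin{thm}\label{thm:kernel}
Suppose that $v\in H^d(\BGGF^0)$ maps to zero in $H^d(\BGGF^1)$. Then $Jv$ is
contained in the image of $H^d(\dR)\to H^d(\BGGF^0)$.
\end{thm}

\begin{proof}
The hypothesis says that $(d_{e,s_i}\boxtimes\bar d_{e,s_i})v=0$ for all $i$.
Let $a$ and $b$ be as above, and put
\[
u=b\bar\vartheta v\in H^d(\cA(\cV_e,\cM)).
\]
For each $i$, we can write $\bar\vartheta$ with $\bar d_{e,s_i}$ as its first
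step. So $d_{e,s_i}u=0$ for all $i$.

By the choice of $\cM$, the spectral sequence of the complex $\dR(\cM)$ has a
single row. It gives
\[
H^d(\dR(\cM))=\ker\Bigl(H^d(\cA(\cV_e,\cM))\to
\bigoplus_iH^d(\cA(\cV_{s_i},\cM))\Bigr).
\]
Thus $u$ comes from $H^d(\dR(\cM))$. The operator $a$ defines a map of complexes
$\dR(\cM)\to\dR$. So $au=ab\bar\vartheta v$ comes from $H^d(\dR)$.
\end{proof}

\begin{cor}\label{cor:eigenkernel}
Suppose in addition that $v$ is a $\TT^S$-eigenvector and that $Jv\ne0$. Then
its eigensystem lies in the support of $H^d(\dR)$.
\end{cor}

\begin{proof}
The operators in $J$ commute with $\TT^S$. So $Jv$ contains a non-zero
eigenvector with the same eigensystem, and it lies in a quotient of $H^d(\dR)$.
\end{proof}

\begin{rmk}\label{rmk:missing}
Three further steps separate Corollary~\ref{cor:eigenkernel} from a classicality
theorem for de Rham Galois representations. None of them is carried out here.
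\begin{enumerate}
\item One needs an eigenclass $v\in H^d(\BGGF^0)$ with $Jv\ne0$. In higher rank
$M$ is not a torus, so fixing an infinitesimal character no longer cuts
$\cO^{\la}$ down to the terms of $\BGGF$.
\item One needs to deduce from the de Rham property that $v$ maps to zero in
$H^d(\BGGF^1)$ itself, rather than only in $H^d(\cO^{\la})$.
\item One needs $H^d(\dR)$ to be classical. For Hilbert modular varieties this
is proved in \cite{J2}, where $\dR$ is related to the rigid cohomology of Igusa
varieties.
\end{enumerate}
\end{rmk}

\begin{thebibliography}{Pan22b}

\bibitem[BB82]{BB} W.~Borho and J.-L.~Brylinski, \emph{Differential operators on
homogeneous spaces I}, Invent. Math. 69 (1982).

\bibitem[BC16]{BC} L.~Berger and P.~Colmez, \emph{Th\'eorie de Sen et vecteurs
localement analytiques}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[CS17]{CS} A.~Caraiani and P.~Scholze, \emph{On the generic part of the
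cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

\bibitem[Fal83]{Fa} G.~Faltings, \emph{On the cohomology of locally symmetric
Hermitian spaces}, Lecture Notes in Math. 1029, Springer, 1983.

\bibitem[Jia26a]{J1} Y.~Jiang, \emph{Differential operators on locally analytic
Shimura varieties}, arXiv:2604.09116.

\bibitem[Jia26b]{J2} Y.~Jiang, \emph{Classicality for Hilbert modular forms},
arXiv:2605.18426.

\bibitem[Jia26c]{J3} Y.~Jiang, \emph{Fontaine operators and Vinberg semigroups},
arXiv:2611.35340.

\bibitem[Lep77]{Le} J.~Lepowsky, \emph{A generalization of the
Bernstein--Gelfand--Gelfand resolution}, J. Algebra 49 (1977).

\bibitem[LP26]{LP} K.-W.~Lan and L.~Pan, \emph{Some vanishing results for the
rational completed cohomology of Shimura varieties}, arXiv:2603.27932.

\bibitem[Pan22a]{PanI} L.~Pan, \emph{On locally analytic vectors of the
completed cohomology of modular curves}, Forum Math. Pi 10 (2022).

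\bibitem[Pan22b]{PanII} L.~Pan, \emph{On locally analytic vectors of the
completed cohomology of modular curves II}, arXiv:2209.06366.

\bibitem[Pan26]{PanH} L.~Pan, \emph{Completed cohomology of Hilbert modular
varieties below middle degree}, arXiv:2609.27310.

\bibitem[QS25]{QS} T.~Qiu and B.~Su, \emph{Locally analytic vectors in the
completed cohomology of unitary Shimura curves}, preprint, 2025.

\bibitem[RC22]{RC} J.~E.~Rodr\'iguez Camargo, \emph{Locally analytic completed
cohomology}, arXiv:2209.01057.

\bibitem[Ric74]{Ri} R.~W.~Richardson, \emph{Conjugacy classes in parabolic
subgroups of semisimple algebraic groups}, Bull. London Math. Soc. 6 (1974).

\bibitem[Sch92]{Sd} C.~Scheiderer, \emph{Quasi-augmented simplicial spaces, with
an application to cohomological dimension}, J. Pure Appl. Algebra 81 (1992).

\bibitem[Sch15]{Sc} P.~Scholze, \emph{On torsion in the cohomology of locally
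symmetric varieties}, Ann. of Math. 182 (2015).

\end{thebibliography}
\end{document}
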